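\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}

\title{Planar Modules in Arbitrary Rank: \\
The Decomposition of Graph Planar Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Pugh found the weight zero summands of the $A_2$-graph planar algebra of an $SU(3)$ $\mathcal{ADE}$ graph. We give the whole decomposition into lowest weight modules, for every simple Lie algebra, every level and every module category. An entry $Z_{\lambda,\mu}$ of the modular invariant contributes modules whose lowest weight is conjugate to $\lambda-\mu$, and whose rotation eigenvalues are read off from $q^{\lambda+\mu+2\rho}$. This follows from a formula for the trace of an arbitrary annular tangle, which also gives the lowest weight classification of Hilbert modules at these levels. For $A_2$ we classify all irreducible planar modules at every $q$. Of the three decompositions conjectured by Evans and Pugh, we prove one and correct the other two.
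\end{abstract}

\section{Introduction}

Evans and Pugh introduced in \cite{EP} the modules over an $A_2$-planar algebra, and began to decompose the graph planar algebra $P^{\G}$ of an $SU(3)$ $\mathcal{ADE}$ graph $\G$ under the annular $A_2$-Temperley-Lieb algebra. They determined the summands of weight zero. They conjectured that there are no others for the graphs $\mathcal{A}^{(n)}$, and proposed some summands of non-zero weight, with undetermined parameters, for $\E^{(8)}$ and $\mathcal{D}^{(6)}$. Here we complete the decomposition and extend it to all simple Lie algebras.

The model is the theory for $SU(2)$. There an irreducible annular Temperley-Lieb module is specified by its lowest weight and one eigenvalue, that of a rotation or of a non-contractible circle \cite{GL,J}. Jones and Reznikoff \cite{JR} decided which of these are Hilbert modules, and Reznikoff \cite{R} decomposed the planar algebras of the $ADE$ graphs. The corresponding lattice models are treated in recent work of Ikhlef and Morin-Duchesne \cite{IMD} and of Ikhlef \cite{Ik}.

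In higher rank an abstract decomposition is known. The irreducible modules $H^{\lambda,\mu}$ of the tube algebra of a modular tensor category are indexed by pairs of simple objects \cite{Iz,Mu,HK}. Hardiman \cite{H} showed that their multiplicities in the trace of a module category, which is its graph planar algebra, form the modular invariant $Z$ given by $\alpha$-induction; see also \cite{KH}. This does not say which lowest weight module $H^{\lambda,\mu}$ is, nor with what eigenvalues the tangles of \cite{EP} act on it. For real $q>1$, annular modules are modules over a quantum double \cite{GJ}, and are classified in \cite{Ar,VY}, but the $\mathcal{ADE}$ graphs occur at roots of unity. The recent cellular description of $A_2$ web algebras in \cite{GJL} concerns webs in a disc.

Let $\mathfrak{g}$ be any simple Lie algebra. To a dominant weight $\nu$ and a point $t$ of the maximal torus we attach an irreducible planar module $L^{\nu,t}$. It has lowest weight $\nu$, its lowest weight space is one-dimensional, and each annular tangle acts there by a Laurent polynomial in $t$. Our main result, Theorem \ref{Thm:main}, is that for every module category at level $k$, with $q=e^{i\pi/(k+h^{\vee})}$,
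$$P^{\G} \cong \bigoplus_{\lambda,\mu} Z_{\lambda,\mu} \, L^{w(\lambda-\mu),\; q^{w(\lambda+\mu+2\rho)}},$$
where in each term $w$ is a Weyl group element making $\lambda-\mu$ dominant. The multiplicities are those of \cite{H}; what is new is the identification of the summands. We obtain it from a formula for the trace of every annular tangle on $H^{\lambda,\mu}$ (Theorem \ref{Thm:trace}), which also shows exactly which $L^{\nu,t}$ are Hilbert modules (Theorem \ref{Thm:Hilbert}). For $\mathfrak{g}=\mathfrak{sl}_3$ we prove in addition that the $L^{\nu,t}$ exhaust the irreducible modules, Hilbert or not, at every $q\neq 0$ (Theorem \ref{Thm:A2}). We do not prove this last statement for other $\mathfrak{g}$.

It follows that the conjecture of \cite{EP} for $\mathcal{A}^{(n)}$ is true. For $\E^{(8)}$ the predicted lowest weights are right, but a parameter predicted to be $\pm1$ equals $\sqrt{2-\sqrt{2}}$. For $\mathcal{D}^{(6)}$ the two predicted summands of weight $(2,2)$ do not occur, and there are summands of weights $(3,0)$ and $(0,3)$ instead.

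Several of our tools are borrowed. The vertex modules below are the principal series of the quantum double \cite{VY}, or the twisted spin chains of Pasquier and Saleur \cite{PS}, who compared these with restricted models by alternating sums. The action of annular braids around a pole is that of Orellana and Ram \cite{OR}, and singular vectors are described by their leading terms as in \cite{EV}. The weight $w(\lambda-\mu)$ is the minimal component of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}; for such components in fusion products see \cite{Bo}. The curvature argument for webs goes back to Kuperberg \cite{Ku}.

Section \ref{sect:prelim} collects the results we quote on quantum groups and modular invariants. In Section \ref{sect:modules} we construct the modules $L^{\nu,t}$, prove the trace formula and classify the Hilbert modules. Section \ref{sect:A2} treats all irreducible modules for $A_2$. Then in Section \ref{sect:GPA} we decompose $P^{\G}$ and work out the answer for $SU(3)$ $\mathcal{ADE}$ graphs.

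\section{Preliminaries on quantum groups and modular invariants} \label{sect:prelim}

Let $\mathfrak{g}$ have weight lattice $\Lambda$, dominant weights $\Lambda_+$, Weyl vector $\rho$, Weyl group $W$ and dual Coxeter number $h^{\vee}$. Long roots have $(\alpha,\alpha)=2$, so they span the lattice $\Lambda^{\vee}$ dual to $\Lambda$. An element $t$ of the torus $\mathbf{T}=\Hom(\Lambda,\mathbb{C}^{\times})$ acts on vectors of weight $\gamma$ by its value $t^{\gamma}$. We fix $q\in\mathbb{C}^{\times}$ together with a logarithm, and for $\tau\in\Lambda\otimes\mathbb{R}$ we write $q^{\tau}\in\mathbf{T}$ for $\gamma\mapsto q^{(\tau,\gamma)}$.

Let $U$ be Lusztig's divided power form of the quantum group, with positive part $U^+$. Let $\mathcal{O}$ be the category of $\Lambda$-graded $U$-modules whose weight spaces are finite dimensional and whose weights lie below finitely many weights. A vector is \textbf{singular} if it is killed by the elements of $U^+$ of positive degree. The category $\mathcal{O}$ is braided. For vectors $u$, $v$ of weights $\xi$, $\eta$ the braiding has the form
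\begin{equation} \label{eqn:R}
c(u\otimes v)=q^{(\xi,\eta)}\,v\otimes u+\sum v'\otimes u',
\end{equation}
where each $u'$ is obtained from $u$ by raising operators and each $v'$ from $v$ by lowering operators. For a finite dimensional module $S$ with dual weight bases $s_j$, $s^j$, we have cups and a cap
$$\cup_S=\sum_j s_j\otimes s^j, \qquad \cup'_S=\sum_j s^j\otimes q^{-2\rho}s_j, \qquad \cap_S(s\otimes f)=f(q^{2\rho}s),$$
and the ribbon twist is $\theta_S=(1\otimes\cap_S)(c_{S,S}\otimes1)(1\otimes\cup_S)$.

The tilting modules form a ribbon category $\mathcal{T}$, closed under direct summands. Its indecomposable objects are the modules $T_{\nu}$, $\nu\in\Lambda_+$, where $T_{\nu}$ has highest weight $\nu$ with multiplicity one. For these facts and those which follow, see \cite{AP,BK,Sa}.

We say that we are at \textbf{level} $k\geq1$ when $q^x=e^{i\pi x/n}$, with $n=k+h^{\vee}$. Then $q^{2\tau}=1$ if and only if $\tau\in n\Lambda^{\vee}$. The affine Weyl group $W_n=W\ltimes n\Lambda^{\vee}$ has a sign character $\varepsilon$ and permutes its open alcoves simply transitively. We put $x\cdot\lambda=x(\lambda+\rho)-\rho$, and let $\Lambda_k$ be the set of weights $\lambda$ with $\lambda+\rho$ in the fundamental open alcove. For $\lambda\in\Lambda_k$ the module $V_{\lambda}:=T_{\lambda}$ is the Weyl module $\Delta_{\lambda}$. The quotient $\C$ of $\mathcal{T}$ by the negligible morphisms is a modular tensor category with simple objects $V_{\lambda}$, $\lambda\in\Lambda_k$, and it is unitary \cite{We}.

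For $Y\in\mathcal{O}$ let $m_{\eta}(Y)$ be the coefficient of $e^{\eta}$ in $\ch(Y)\prod_{\alpha>0}(1-e^{-\alpha})$. If $Y$ is finite dimensional its character is $W$-invariant, so
\begin{equation} \label{eqn:skew}
m_{w\cdot\eta}(Y)=\varepsilon(w)\,m_{\eta}(Y), \qquad w\in W.
\end{equation}
For $Y\in\mathcal{T}$ and $\lambda\in\Lambda_k$, the formula of Andersen and Paradowski \cite{AP} is
\begin{equation} \label{eqn:AP}
\dim\Hom_{\C}(V_{\lambda},Y)=\sum_{x\in W_n,\; x\cdot\lambda\in\Lambda_+}\varepsilon(x)\,m_{x\cdot\lambda}(Y).
\end{equation}

A module category will always be finite, semisimple and indecomposable. It is given by a tensor functor $F:\C\rightarrow\End(\mathcal{M})$. Let $Z_{\lambda,\mu}$ be the dimension of the space of morphisms $g:F(V_{\mu})\rightarrow F(V_{\lambda})$ such that
\begin{equation} \label{eqn:Z}
F(c_{V_{\lambda},S})(g\otimes1)=(1\otimes g)F(c_{S,V_{\mu}}^{-1}) \qquad \textrm{for all } S\in\C.
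\end{equation}
This is Ostrik's formulation \cite{Os} of the modular invariant $Z_{\lambda,\mu}=\langle\alpha^+_{\lambda},\alpha^-_{\mu}\rangle$ of \cite{BEK1}.

\section{Planar Modules and the Annular Category} \label{sect:modules}

The \textbf{annular category} $\A$ is the linear category obtained from $\mathcal{T}$ by adjoining isomorphisms $r_{X,S}:X\otimes S\rightarrow S\otimes X$, natural in $X$ and $S$, subject to
\begin{equation} \label{eqn:rot}
r_{X,S\otimes S'}=r_{S'\otimes X,S}\; r_{X\otimes S,S'}.
\end{equation}
Its morphisms are combinations of $\mathcal{T}$-labelled tangles in an annulus, up to isotopy fixing the boundary, and $r_{X,S}$ is the rotation which carries the string $S$ across a fixed radius. A \textbf{planar module} is a linear functor from $\A$ to vector spaces.

\subsection{Lowest weight modules}

For $\xi\in\Lambda$ and $t\in\mathbf{T}$, the \textbf{vertex module} $M^{\xi,t}$ is defined by
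$$M^{\xi,t}(X)=X_{\xi}, \qquad r_{X,S}(u\otimes s)=ts\otimes u,$$
where $X_{\xi}$ is the weight space. Naturality and (\ref{eqn:rot}) are immediate. A morphism $f:S\otimes X\rightarrow X\otimes S$ can be closed up around the annulus, giving
$$[f]=(1_X\otimes\cap_S)(f\otimes1_{S^*})\,r_{X\otimes S^*,S}\,(1_X\otimes\cup'_S)\in\End_{\A}(X).$$
It acts on $M^{\xi,t}(X)$ by the partial trace
\begin{equation} \label{eqn:closure}
[f]u=\sum_j(1\otimes s^j)f(ts_j\otimes u).
\end{equation}
The additional terms in (\ref{eqn:R}) change the weight in $S$, so they do not contribute to such a trace. Hence the circles which pass over or under all other strings act by scalars:
\begin{equation} \label{eqn:circles}
[c_{S,X}]=\ch(S)(tq^{\xi}), \qquad [c_{X,S}^{-1}]=\ch(S)(tq^{-\xi}).
\end{equation}

For $\nu\in\Lambda_+$ the space $M^{\nu,t}(T_{\nu})$ is one-dimensional. A standard argument (compare \cite{J}) then gives:

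\begin{Lemma} \label{Lemma:L}
An irreducible planar module $L$ with $L(X)\neq0$ is determined by the irreducible $\End_{\A}(X)$-module $L(X)$. There is a unique irreducible module $L^{\nu,t}$ with $L^{\nu,t}(T_{\nu})\cong M^{\nu,t}(T_{\nu})$. It is a subquotient of $M^{\nu,t}$, so $L^{\nu,t}(T_{\eta})=0$ unless $\eta\geq\nu$.
\end{Lemma}
\emph{Proof:}
Every non-zero vector of $L(X)$ generates $L$, so $L(X)$ is irreducible. Moreover $L$ is the quotient of $\Hom_{\A}(X,-)\otimes_{\End_{\A}(X)}L(X)$ by its largest submodule vanishing at $X$. To construct $L^{\nu,t}$, take the submodule of $M^{\nu,t}$ generated by $M^{\nu,t}(T_{\nu})$ and divide by its largest submodule vanishing at $T_{\nu}$.
\hfill $\Box$

\medskip
We call $\nu$ the \textbf{lowest weight} of $L^{\nu,t}$. The point $t$ takes the place of Jones's rotation eigenvalue. Indeed, if $\gamma$ and $\nu-\gamma$ are dominant, then $L^{\nu,t}(T_{\gamma}\otimes T_{\nu-\gamma})$ is one-dimensional, and the normalized tangle $q^{-(\gamma,\nu-\gamma)}\,rc$, which takes the string $T_{\gamma}$ once around the annulus, acts on it by $t^{\gamma}$. The full twist of the annulus acts by $t^{\nu}$.

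\subsection{Annular tangles around a pole}

Let $N\in\mathcal{O}$. Threading a string labelled $N$ through the hole of the annulus gives a functor $\Phi_N:\A\rightarrow\mathcal{O}$. It sends $X$ to $X\otimes N$, a morphism $f$ of $\mathcal{T}$ to $f\otimes1$, and
\begin{equation} \label{eqn:pole}
\Phi_N(r_{X,S})=c_{X\otimes N,S}\,(1_{X\otimes N}\otimes\theta_S)(1_X\otimes c_{S,N}).
\end{equation}
To verify (\ref{eqn:rot}), omit identity factors and write (\ref{eqn:pole}) as $c_{X,S}\,y_S$, where $y_S=c_{N,S}c_{S,N}\theta_S$. We have $y_{S\otimes S'}=c_{S',S}\,y_S\,c_{S,S'}\,y_{S'}$, as both sides are $\theta_S\theta_{S'}$ times the full twist on three strings. Since $c_{X,S'}$ commutes with $y_S$, it follows that
$$c_{S'\otimes X,S}\,y_S\,c_{X\otimes S,S'}\,y_{S'}=c_{X,S\otimes S'}\,c_{S',S}\,y_S\,c_{S,S'}\,y_{S'}=c_{X,S\otimes S'}\,y_{S\otimes S'}.$$
The functor $\Phi_N$ is natural and exact in $N$.

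We will use the following identity twice. For $\psi:B\rightarrow Y\otimes S$ in $\mathcal{O}$,
\begin{equation} \label{eqn:slide}
c_{Y,S}(1\otimes\theta_S)\psi=(1_{S\otimes Y}\otimes\cap_S)(1_S\otimes\psi\otimes1_{S^*})(c_{B,S}\otimes1_{S^*})(1_B\otimes\cup_S).
\end{equation}
To see this, slide $\psi$ through the crossing on the right-hand side; the curl left behind is $\theta_S$.

For $\mu\in\Lambda$ let $N_{\mu}\in\mathcal{O}$ be the dual Verma module, coinduced from the weight $\mu$ of the negative Borel subalgebra. Let $\ell:N_{\mu}\rightarrow\mathbb{C}$ be the projection onto its top weight space.

\begin{Lemma} \label{Lemma:singular}
For $\eta,\mu\in\Lambda$, the singular vectors of weight $\eta$ in the modules $\Phi_{N_{\mu}}(X)$ form a planar module isomorphic to $M^{\eta-\mu,\,q^{\eta+\mu+2\rho}}$.
\end{Lemma}
\emph{Proof:}
By the tensor identity, $X\otimes N_{\mu}$ is coinduced from $X\otimes\mathbb{C}_{\mu}$. So it is cofree over $U^+$, and $1\otimes\ell$ maps its singular vectors of weight $\eta$ bijectively onto $X_{\eta-\mu}$. This bijection is natural in $X$, and we need only compute the rotation.

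Let $u\in X\otimes S\otimes N_{\mu}$ be singular of weight $\eta$. Put $Y=X\otimes N_{\mu}$ and $u'=(1\otimes c_{S,N_{\mu}})u\in Y\otimes S$. Since $u'$ is singular, (\ref{eqn:R}) gives $c(u'\otimes s_j)=q^{\eta}s_j\otimes u'$. Thus (\ref{eqn:slide}), with $\psi$ the identity, shows that $\Phi_{N_{\mu}}(r_{X,S})u$ is obtained from $u'$ by moving the factor $S$ to the front and applying $q^{\eta+2\rho}$ to it. On the other hand $\ell$ kills the image of every lowering operator, so (\ref{eqn:R}) also gives $(\ell\otimes1)c_{S,N_{\mu}}=q^{\mu}\otimes\ell$. Hence the effect of the rotation on $(1\otimes\ell)u$ is to move $S$ to the front and apply $q^{\eta+\mu+2\rho}$.
\hfill $\Box$

\subsection{Hilbert modules} \label{sect:Hilbert}

We now work at level $k$. A \textbf{Hilbert module} is a planar module $H$ which vanishes on negligible morphisms, and whose spaces $H(X)$ are finite dimensional Hilbert spaces such that $H$ is a $\ast$-functor on $\C$ and the rotations are unitary. For $\lambda,\mu\in\Lambda_k$ put
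$$H^{\lambda,\mu}(X)=\Hom_{\C}(V_{\lambda},X\otimes V_{\mu}),$$
where $\A$ acts through $\Phi_{V_{\mu}}$.

We recall the known description of such modules \cite{Iz,Mu,GJ,HK}. The planar modules which vanish on negligible morphisms are the modules of the tube algebra of $\C$, a finite dimensional $C^{\ast}$-algebra. The irreducible ones correspond bijectively to the simple objects $(B,e)$ of the Drinfeld centre, where $e_S:B\otimes S\rightarrow S\otimes B$ is the half-braiding. The module for $(B,e)$ is $\Hom_{\C}(B,-)$, with rotation given by the right-hand side of (\ref{eqn:slide}) with $e_S$ in place of $c_{B,S}$. As $\C$ is modular, the simple objects of the centre are listed without repetition by
\begin{equation} \label{eqn:centre}
B=V_{\lambda}\otimes V_{\mu}^*, \qquad e_S=(c_{V_{\lambda},S}\otimes1)(1\otimes c_{S,V_{\mu}^*}^{-1}).
\end{equation}
By (\ref{eqn:pole}) and (\ref{eqn:slide}), bending the string $V_{\mu}$ identifies $H^{\lambda,\mu}$ with the module for (\ref{eqn:centre}). So the $H^{\lambda,\mu}$ are pairwise non-isomorphic, and they are all the irreducible Hilbert modules.

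For $a\in\End_{\A}(X)$ and $\eta,\mu\in\Lambda$, write
$$\Theta_a(\eta,\mu)=\tr\big(a \,\big|\, M^{\eta-\mu,\,q^{\eta+\mu+2\rho}}(X)\big).$$
This vanishes unless $\eta-\mu$ is a weight of $X$.

\begin{Thm} \label{Thm:trace}
For every $a\in\End_{\A}(X)$ we have $\Theta_a(w\cdot\eta,w\cdot\mu)=\Theta_a(\eta,\mu)$ for $w\in W$, and for $\lambda,\mu\in\Lambda_k$,
\begin{equation} \label{eqn:trace}
\tr\big(a \,\big|\, H^{\lambda,\mu}(X)\big)=\sum_{x\in W_n}\varepsilon(x)\,\Theta_a(x\cdot\lambda,\mu).
\end{equation}
\end{Thm}
\emph{Proof:}
For $N\in\mathcal{O}$ decompose $Y=X\otimes N$ into the generalized eigenspaces $Y^z$ of $\Phi_N(a)$. These are $U$-submodules. Put
$$f_{\eta}(N)=\sum_{z\in\mathbb{C}} z\,m_{\eta}(Y^z).$$
This is a fixed finite combination of the traces of $\Phi_N(a)$ on weight spaces $Y_{\gamma}$ with $\gamma\geq\eta$. So $f_{\eta}$ is additive on short exact sequences, and it vanishes on modules with no weight in the set $\Gamma$ of weights lying above $\eta-\xi$ for some weight $\xi$ of $X$. Any $N\in\mathcal{O}$ has a finite filtration whose subquotients are simple or have no weight in $\Gamma$. The multiplicities of the simple subquotients with highest weight in $\Gamma$ are linear functions of $\ch(N)$. Hence $f_{\eta}(N)$ is a linear function of $\ch(N)$.

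Take first $N=N_{\mu}$. Each $Y^z$ is a graded summand of a cofree module over the connected graded algebra $U^+$, and so is cofree. Therefore $m_{\eta}(Y^z)$ is the dimension of its space of singular vectors of weight $\eta$, and Lemma \ref{Lemma:singular} gives $f_{\eta}(N_{\mu})=\Theta_a(\eta,\mu)$. Weyl's formula $\ch(\Delta_{\mu})=\sum_{w}\varepsilon(w)\ch(N_{w\cdot\mu})$ now yields
\begin{equation} \label{eqn:Weyl}
f_{\eta}(\Delta_{\mu})=\sum_{w'\in W}\varepsilon(w')\,\Theta_a(\eta,w'\cdot\mu), \qquad \mu\in\Lambda_+.
\end{equation}

We next prove the invariance of $\Theta_a$. Adding the same element of $n\Lambda^{\vee}$ to $\eta$ and $\mu$ changes neither $\Theta_a(\eta,\mu)$ nor $\Theta_a(w\cdot\eta,w\cdot\mu)$. So we may suppose that $\mu$ is so deep in the dominant chamber that $\eta-w'\cdot\mu$ is not a weight of $X$ for any $w'\neq1$. The weights of $X$ are $W$-invariant, so in (\ref{eqn:Weyl}) for $w\cdot\eta$ only the term $w'=w$ can survive:
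$$f_{w\cdot\eta}(\Delta_{\mu})=\varepsilon(w)\,\Theta_a(w\cdot\eta,w\cdot\mu).$$
By (\ref{eqn:skew}) the left-hand side is $\varepsilon(w)f_{\eta}(\Delta_{\mu})=\varepsilon(w)\Theta_a(\eta,\mu)$, as required.

Finally take $N=V_{\mu}=\Delta_{\mu}$ with $\mu\in\Lambda_k$. The $Y^z$ are tilting modules, and the left-hand side of (\ref{eqn:trace}) is $\sum_z z\dim\Hom_{\C}(V_{\lambda},Y^z)$. By (\ref{eqn:AP}), (\ref{eqn:Weyl}) and invariance, it equals
$$\sum_{x\cdot\lambda\in\Lambda_+}\varepsilon(x)\,f_{x\cdot\lambda}(\Delta_{\mu})=\sum_{x\cdot\lambda\in\Lambda_+}\;\sum_{w\in W}\varepsilon(w^{-1}x)\,\Theta_a(w^{-1}x\cdot\lambda,\mu).$$
Here $w^{-1}x$ runs exactly once through $W_n$.
\hfill $\Box$

\medskip
On the lowest weight space only one term of (\ref{eqn:trace}) is left, and we obtain the higher rank form of the classification in \cite{JR}:

\begin{Thm} \label{Thm:Hilbert}
Let $\mathfrak{g}$ be a simple Lie algebra and $k\geq1$.

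$(i)$ Let $\lambda,\mu\in\Lambda_k$, and choose any $w\in W$ such that $\nu=w(\lambda-\mu)$ is dominant. Then $H^{\lambda,\mu}\cong L^{\nu,t}$, where $t=q^{w(\lambda+\mu+2\rho)}$.

$(ii)$ The module $L^{\nu,t}$ can be made a Hilbert module if and only if $\nu=u-v$ and $t=q^{u+v}$ for two weights $u,v\in\Lambda$ lying in the same open alcove of $W_n$. Every irreducible Hilbert module is of this form.
\end{Thm}
\emph{Proof:}
If $u$, $v$ lie in the same open alcove, then
\begin{equation} \label{eqn:near}
|xu-v|>|u-v| \qquad \textrm{for } 1\neq x\in W_n.
\end{equation}
For if a wall separates $xu$ from $v$, reflecting in it brings $xu$ strictly closer to $v$. So a point of $W_nu$ nearest to $v$ lies in the alcove of $v$, and must be $u$.

$(i)$ The weights of $T_{\nu}$ have length at most $|\nu|=|\lambda-\mu|$. By (\ref{eqn:near}), applied to $\lambda+\rho$ and $\mu+\rho$, only $x=1$ contributes to (\ref{eqn:trace}) when $X=T_{\nu}$. Hence for all $a\in\End_{\A}(T_{\nu})$,
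$$\tr\big(a\,\big|\,H^{\lambda,\mu}(T_{\nu})\big)=\Theta_a(\lambda,\mu)=\Theta_a(w\cdot\lambda,w\cdot\mu)=\tr\big(a\,\big|\,M^{\nu,t}(T_{\nu})\big).$$
Taking $a=1$ shows that $H^{\lambda,\mu}(T_{\nu})$ is one-dimensional. It is therefore isomorphic to $M^{\nu,t}(T_{\nu})$, and Lemma \ref{Lemma:L} applies.

$(ii)$ Weights in a common alcove can be written $u=w(\lambda+\rho)+\gamma$, $v=w(\mu+\rho)+\gamma$, with $\lambda,\mu\in\Lambda_k$, $w\in W$ and $\gamma\in n\Lambda^{\vee}$. Since $q^{2\gamma}=1$, part $(i)$ gives sufficiency and also the last assertion.

Conversely, suppose $L^{\nu,t}\cong H^{\lambda,\mu}$. By $(i)$ and Lemma \ref{Lemma:L}, $\nu$ is conjugate to $\lambda-\mu$. Characters of tilting modules separate the $W$-orbits in $\mathbf{T}$. Comparing the scalars (\ref{eqn:circles}), we find that $tq^{\nu}$ is conjugate to $q^{2(\lambda+\rho)}$, and that $tq^{-\nu}=q^{2v}$ for some $v\in W(\mu+\rho)$. Put $u=v+\nu$. Then $t=q^{u+v}$ and $q^{2u}=tq^{\nu}$, so $u\in W_n(\lambda+\rho)$. As $|u-v|=|\lambda-\mu|$, (\ref{eqn:near}) forces $u$ to lie in the alcove of $v$.
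\hfill $\Box$

\section{Irreducible $A_2$-$PTL$-modules} \label{sect:A2}

In this section $\mathfrak{g}=\mathfrak{sl}_3$ and $q$ is arbitrary. Let $V_+$ be the vector representation, with basis $v_1,v_2,v_3$ of weights $\epsilon_1,\epsilon_2,\epsilon_3$, and let $V_-$ be its dual. A sign string $\sigma$ gives a tensor product $V_{\sigma}$. We write $t=(t_1,t_2,t_3)$, where $t_j=t^{\epsilon_j}$ and $t_1t_2t_3=1$.

The $A_2$-Temperley-Lieb planar algebra $A_2$-$PTL$ is spanned by webs, modulo Kuperberg's relations: a contractible circle is $[3]_q$ (K1), a digon is $\delta=[2]_q$ times a string (K2), and a square is the sum of its two resolutions (K3). The pivotal category of webs is equivalent to the full subcategory of $\mathcal{T}$ on the $V_{\sigma}$; see \cite{Ku}, and \cite{El} for all $q$. The web with two vertices on $V_+\otimes V_+$ corresponds to
\begin{equation} \label{eqn:Hecke}
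E=q-q^{1/3}c_{V_+,V_+}.
\end{equation}
For $\nu=(m,m')$, the module $T_{\nu}$ is a summand of $X_{\nu}:=V_{+^m-^{m'}}$. So planar modules are the same as modules over annular webs. In \cite{EP} the regions are also coloured, and we return to this in Section \ref{sect:colour}. If the full twist of the annulus is identified with the identity, one keeps only the modules with $t^{\nu}=1$.

We need three kinds of annular webs. The first is the rotation $r$ by one string. The second is the \textbf{H-web}, which has two vertices and interchanges adjacent opposite signs. The third is the \textbf{ring} $b=[E_l\cdots E_1]$ on $+^l$, where $E_j$ is $E$ on the strings $j$, $j+1$ of $+^{l+1}$. It is a non-contractible cycle of length $2l$ whose vertices are joined alternately to the two boundary circles. Reversing all orientations gives a ring $\widetilde{b}$ on $-^l$. Let $\mathcal{I}_l$ be the span of the annular webs which factor through a sign string of length less than $l$.

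\begin{Lemma} \label{Lemma:webs}
Let $l\geq1$. Modulo $\mathcal{I}_l$, every annular web with $l$ points on each boundary circle is a linear combination of products of $r^{\pm1}$, H-webs and rings.
\end{Lemma}
\emph{Proof:}
We use induction on the number $v$ of trivalent vertices. Closed components contained in a disc are scalars, and we remove them. The web lies in $\mathcal{I}_l$ if a face contains a non-contractible loop, or if a string without vertices joins two points of the same boundary circle. We may exclude both, so that every face is a disc.

Say a face has type $(a,e)$ if it has $a$ corners at trivalent vertices and $e$ sides on the boundary circles. By Euler's formula there are $l+v/2$ faces. Since $\sum a=3v$ and $\sum e=2l$,
\begin{equation} \label{eqn:Euler}
\sum_{\mathrm{faces}}(6-a-3e)=0.
\end{equation}
Orientations alternate along consecutive edges of a face, so $a$ is even when $e=0$. A positive term in (\ref{eqn:Euler}) therefore comes from a face of type $(2,0)$, $(4,0)$, $(1,1)$ or $(2,1)$. Such a face is embedded: an edge met twice is traversed in opposite directions, so its two occurrences are an odd distance apart, and they cannot be adjacent. In the first two cases K2 or K3 lowers $v$. In the third the web lies in $\mathcal{I}_l$. In the fourth we can split off a rotated H-web, which again lowers $v$.

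We are left with the case where every term of (\ref{eqn:Euler}) is zero. Suppose some face has type $(0,2)$. Its two edges join the inner circle to the outer one, so the neighbouring faces have $e\geq2$ and are also of type $(0,2)$. Continuing around the annulus shows that the web is a power of $r$.

Otherwise all $l$ faces along the outer circle have type $(3,1)$. The strings from the outer points end at $l$ vertices, which are all sinks or all sources, and are distinct since no face has type $(1,1)$. The two remaining edges at such a vertex belong to the two adjoining outer faces. These $2l$ edges are distinct and form a closed path, which is embedded because the web is trivalent. So we can split off a ring, and $v$ decreases.
\hfill $\Box$

\medskip
For $\nu=(m,m')$ let $A^{\nu}=\End_{\A}(X_{\nu})/\mathcal{I}_{m+m'}$, and let $W_{\nu}\subset W$ be the stabilizer of $\nu$. An element $a$ acts on the line $M^{\nu,t}(X_{\nu})$ by a Laurent polynomial $\chi(a)$ in $t$. Since $\nu$ is not a weight of any shorter $V_{\sigma}$, this defines a homomorphism $\chi:A^{\nu}\rightarrow\mathbb{C}[\mathbf{T}]$. For $m\equiv m'$ mod $3$, generators of the lowest weight algebras were found in \cite{EP}. The next result determines these algebras completely.

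\begin{Thm} \label{Thm:A2}
For every $q\neq0$ and $\nu\in\Lambda_+$, the map $\chi$ is an isomorphism from $A^{\nu}$ onto $\mathbb{C}[\mathbf{T}]^{W_{\nu}}$. The irreducible planar modules for $\mathfrak{sl}_3$ are the $L^{\nu,t}$, with $\nu\in\Lambda_+$ and $t\in\mathbf{T}/W_{\nu}$, and these are pairwise non-isomorphic.
\end{Thm}
\emph{Proof:}
In each of three cases we find commuting generators of $A^{\nu}$ which $\chi$ takes to free generators of the (Laurent) polynomial ring $\mathbb{C}[\mathbf{T}]^{W_{\nu}}$.

Suppose first that $m,m'>0$. The webs in Lemma \ref{Lemma:webs} preserve the number of signs of each kind, so rings do not occur. Any reordering $\sigma$ of $+^m-^{m'}$ can be sorted by H-webs $-+\rightarrow+-$. Two different moves available at the same stage are disjoint and commute, so the resulting web $\pi_{\sigma}:V_{\sigma}\rightarrow X_{\nu}$ does not depend on their order. By K3 the two H-webs are mutually inverse modulo $\mathcal{I}_{m+m'}$. If we identify each $V_{\sigma}$ with $X_{\nu}$ by $\pi_{\sigma}$, every H-web thus becomes the identity.

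By naturality of $r_{X,S}$ in $X$, the rotation $r$ then depends only on the sign of the string which is moved. Call it $p$ for the sign $+$ and $\widetilde{p}$ for the sign $-$. Naturality in $S$, applied to an H-web, gives $p\widetilde{p}=\widetilde{p}p$. So $A^{\nu}$ is commutative and generated by $p^{\pm1}$, $\widetilde{p}^{\,\pm1}$.

Rotating (\ref{eqn:Hecke}) expresses an H-web as $q$ times a cap followed by a cup, minus $q^{1/3}c^{-1}$. The two fundamental weights have inner product $1/3$, so on the product of the highest weight vectors an H-web acts as minus the flip. Now $p$ is a rotation composed with $m'$ H-webs, and $\widetilde{p}$ is a rotation composed with $m$. Hence
\begin{equation} \label{eqn:p}
\chi(p)=(-1)^{m'}t_1, \qquad \chi(\widetilde{p})=(-1)^m t_3^{-1}.
\end{equation}

Suppose next that $m>0=m'$. Then $A^{\nu}$ is generated by $p=r$, its inverse and $b$, which commute by isotopy. By (\ref{eqn:R}) and (\ref{eqn:Hecke}), the coefficient of $v_1\otimes v_j$ in $E(v_j\otimes v_1)$ is $0$ for $j=1$ and $-1$ for $j=2,3$. So (\ref{eqn:closure}) gives
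\begin{equation} \label{eqn:b}
\chi(p)=t_1, \qquad \chi(b)=(-1)^m(t_2+t_3).
\end{equation}
In the same way, for $m=0<m'$ we have $\chi(\widetilde{p})=t_3^{-1}$ and $\chi(\widetilde{b})=(-1)^{m'}(t_1^{-1}+t_2^{-1})$.

Finally let $\nu=0$. A connected closed web with vertices, drawn on the sphere, has $\sum(6-a)=12$, and so has at least three faces with $a\in\{2,4\}$. One of them contains neither boundary circle. After evaluating any components inside that face we can apply K2 or K3. Thus $A^0$ is generated by the two oriented non-contractible circles, which commute because $V_+\otimes V_-\cong V_-\otimes V_+$. By (\ref{eqn:circles}) their images are $t_1+t_2+t_3$ and $t_1^{-1}+t_2^{-1}+t_3^{-1}$.

Now let $L$ be irreducible, and take a shortest $\sigma$ with $L(V_{\sigma})\neq0$. Using the braiding we may assume that $V_{\sigma}=X_{\nu}$. Then $L(X_{\nu})$ is an irreducible $A^{\nu}$-module, so it is given by a point $t\in\mathbf{T}/W_{\nu}$. By Lemma \ref{Lemma:L}, $L\cong L^{\nu,t}$, and both $\nu$ and this point are determined by $L$.
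\hfill $\Box$

\medskip
A Hilbert module is defined in \cite{EP} by an inner product invariant under the reflection of webs. At level $k$ such a module automatically vanishes on negligible morphisms. Indeed, let $f:V_{\sigma}\rightarrow V_{\sigma'}$ be negligible and put $g=(f\otimes1)\cup_{V_{\sigma}}$. Then $g^{\ast}g$ is the quantum trace of $f^{\ast}f$, which is zero. So $g\otimes1_{V_{\sigma}}$ acts as zero, and $f$ factors through it. Theorem \ref{Thm:Hilbert} therefore classifies these modules too.

\section{The graph planar algebra of a module category} \label{sect:GPA}

Let $\mathfrak{g}$ again be arbitrary, and let $F:\C\rightarrow\End(\mathcal{M})$ be a module category at level $k$, with fusion graph $\G$. Its \textbf{graph planar algebra} is the planar module
$$P^{\G}(X)=\Hom(\mathrm{id}_{\mathcal{M}},F(X)), \qquad r_{X,S}\,g=F(1_{S\otimes X}\otimes\cap_S)(1\otimes g\otimes1)F(\cup_S).$$
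A cell system on an $SU(3)$ $\mathcal{ADE}$ graph \cite{EP1,EM} defines a $\ast$-functor on webs, and hence such an $F$. Then $P^{\G}(V_{\sigma})$ is the space of closed paths with pattern $\sigma$, with the action of tangles defined in \cite[Section 5]{EP}.

The following is due to Hardiman \cite{H}. We include a proof in our conventions.

\begin{Prop} \label{Prop:mult}
The multiplicity of $H^{\lambda,\mu}$ in $P^{\G}$ is $Z_{\lambda,\mu}$.
\end{Prop}
\emph{Proof:}
Let $(B,e)$ be as in (\ref{eqn:centre}). By Yoneda's lemma the natural transformations $\Hom_{\C}(B,-)\rightarrow P^{\G}$ are the maps $\phi\mapsto F(\phi)g$, with $g\in P^{\G}(B)$. Comparing the two formulae for the rotation, such a map is a morphism of planar modules if $F(e_S)(g\otimes1)=1\otimes g$ for all $S$. Taking $\phi=1_B\otimes\cup'_S$ shows that this condition is also necessary. After bending the string $V_{\mu}^*$ it becomes (\ref{eqn:Z}).
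\hfill $\Box$

\begin{Thm} \label{Thm:main}
Let $\mathfrak{g}$ be a simple Lie algebra, $k\geq1$, and let $\G$ be the graph of a module category at level $k$ with modular invariant $Z$. For each pair $\lambda,\mu\in\Lambda_k$ choose $w\in W$ with $w(\lambda-\mu)$ dominant. Then
$$P^{\G}\cong\bigoplus_{\lambda,\mu\in\Lambda_k}Z_{\lambda,\mu}\,L^{w(\lambda-\mu),\;q^{w(\lambda+\mu+2\rho)}},$$
and the modules for different pairs are non-isomorphic irreducible Hilbert modules. For every $a\in\End_{\A}(X)$,
$$\tr\big(a\,\big|\,P^{\G}(X)\big)=\sum_{\lambda,\mu\in\Lambda_k}Z_{\lambda,\mu}\sum_{x\in W_n}\varepsilon(x)\,\Theta_a(x\cdot\lambda,\mu).$$
\end{Thm}
\emph{Proof:}
The module $P^{\G}$ vanishes on negligible morphisms, so it is a direct sum of the $H^{\lambda,\mu}$. Now apply Proposition \ref{Prop:mult}, Theorem \ref{Thm:Hilbert}$(i)$ and Theorem \ref{Thm:trace}.
\hfill $\Box$

\medskip
For $\mathfrak{sl}_2$ and $\lambda>\mu$, the summand has $\lambda-\mu$ through strings, and rotation by two strings acts by $q^{\lambda+\mu+2}$. For $E_6$ the entries $Z_{6,0}$ and $Z_{7,3}$ give the eigenvalues $e^{2\pi i/3}$ and $-1$, in agreement with \cite{R}.

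\subsection{$P^{\G}$ as a coloured $A_2$-$PTL$-module} \label{sect:colour}

We return to $\mathfrak{sl}_3$. In \cite{EP} the sign strings have triality zero and the regions are coloured by $\mathbb{Z}_3$. The signed number of strings crossing the fixed radius gives each annular web a degree in $\mathbb{Z}_3$, which measures the change of colour between the two marked regions. So a \textbf{coloured module} is a $\mathbb{Z}_3$-graded planar module supported on strings of triality zero. For an uncoloured module $L$ with this support, let $\widehat{L}$ be the coloured module with a copy of $L$ in each colour.

Let $\zeta^3=1$. Twisting the action on $L^{\nu,t}$ by $\zeta^{\deg}$ gives $L^{\nu,\zeta t}$, so $\widehat{L}^{\nu,t}$ becomes $\bigoplus_{\zeta}L^{\nu,\zeta t}$ when colours are forgotten. These three modules are distinct if $\nu\neq0$, since $p$ or $\widetilde{p}$ is invertible and has non-zero degree. They are also distinct if $\nu=0$ and one of the two circles acts by a non-zero scalar. In these cases $\widehat{L}^{\nu,t}$ is irreducible. In the remaining case it is the sum of the three modules $H^{0,\overline{a}}$ of \cite{EP}, where $H^{0,\overline{a}}$ is generated by a weight zero vector of colour $a$ killed by both circles. By Clifford theory there are no other irreducible coloured modules.

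Let $J(\lambda_1,\lambda_2)=(k-\lambda_1-\lambda_2,\lambda_1)$ be the rotation of $\Lambda_k$. We have $J\lambda+\rho=w(\lambda+\rho)+n\epsilon_1$ for a fixed $w\in W$, and $q^{2n\epsilon_1}$ is a primitive cube root of unity times $(1,1,1)$. By Theorem \ref{Thm:Hilbert}, the twists of $H^{\lambda,\mu}$ are therefore the $H^{J^j\lambda,J^j\mu}$. If $J\lambda\neq\lambda$, then $\widehat{H}^{\lambda,\lambda}$ is the weight zero module $H^{\beta_{\lambda}}$ of \cite{EP}, where $\beta_{\lambda}$ is the eigenvalue with exponent $\lambda$.

\begin{Cor} \label{Cor:colour}
Let $\G$ be a three-colourable $SU(3)$ $\mathcal{ADE}$ graph with a cell system. Let $d_a$ be the dimension of the kernel of its adjacency matrix on the vertices of colour $a$. Then as coloured modules
$$P^{\G}\cong\bigoplus_{(\lambda,\mu)}Z_{\lambda,\mu}\,\widehat{H}^{\lambda,\mu}\;\oplus\;\bigoplus_{a=0}^{2}d_a\,H^{0,\overline{a}},$$
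where the first sum takes one pair from each orbit of length three under $(\lambda,\mu)\mapsto(J\lambda,J\mu)$. If $\G$ is not three-colourable, its coloured graph planar algebra is $\bigoplus Z_{\lambda,\mu}\widehat{H}^{\lambda,\mu}$, summed over all pairs of equal triality.
\end{Cor}
\emph{Proof:}
In the first case $P^{\G}$ is a coloured Hilbert module, and so is a sum of irreducible ones. Forgetting colours and comparing with Theorem \ref{Thm:main} gives the first sum. The multiplicity of $H^{0,\overline{a}}$ is the dimension of the joint kernel of the two circles in weight zero and colour $a$. Up to a diagonal change of basis the circles act by the adjacency matrix, which is normal, and its transpose, so this dimension is $d_a$. In the second case the coloured algebra is defined in \cite{EP} by taking one copy of the triality zero part of $P^{\G}$ in each colour, and the claim is Theorem \ref{Thm:main}.
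\hfill $\Box$

\subsection{The summands of non-zero weight}

The diagonal of $Z$ is given by the spectrum of $\G$ \cite{BEK2}, and for the graphs below this singles out $Z$ in Gannon's list \cite{Ga}; see \cite{EP2}. To apply Theorem \ref{Thm:main}, write a weight $(\lambda_1,\lambda_2)$ as the vector $\frac13(2\lambda_1+\lambda_2,\,\lambda_2-\lambda_1,\,-\lambda_1-2\lambda_2)$. Put the coordinates of $\lambda-\mu$ in decreasing order, and permute those of $\lambda+\mu+2\rho$ in the same way to get $(\tau_1,\tau_2,\tau_3)$. Then $t_j=q^{\tau_j}$, and the generating tangles act by (\ref{eqn:p}) and (\ref{eqn:b}).

Following \cite{EP}, let $H^{(3,0),\gamma}$ be the coloured module of lowest weight $(3,0)$, with trivial full twist, on whose lowest weight space the colour-preserving ring $\varphi_{(3,0)}=p^{-1}b$ acts by $\gamma$. The module $H^{(0,3),\gamma}$ is defined in the same way. We can now settle the three conjectures.

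\begin{Thm} \label{Thm:conj}
The module $P^{\mathcal{A}^{(n)}}$ has no summand of non-zero weight. Moreover,
\begin{eqnarray*}
P^{\mathcal{D}^{(6)}} & \cong & H^{\beta_{(0,0)}}\oplus3H^{0,\overline{0}}\oplus H^{(3,0),\sqrt3}\oplus H^{(0,3),\sqrt3}, \\
P^{\E^{(8)}} & \cong & H^{\beta_{(0,0)}}\oplus H^{\beta_{(3,0)}}\oplus H^{\beta_{(0,3)}}\oplus H^{\beta_{(2,2)}}\oplus H^{(3,0),\gamma}\oplus H^{(0,3),\gamma} \\
& & \oplus\;\widehat{L}^{(2,2),(i,1,-i)}\oplus\widehat{L}^{(2,2),(-i,1,i)},
\end{eqnarray*}
where $\gamma=\sqrt{2-\sqrt2}$. On the lowest weight spaces of the last two summands, the tangles $\varphi_{(2,2)}=p^2\widetilde{p}^{\,-1}$ and $\widetilde{\varphi}_{(2,2)}=p^{-1}\widetilde{p}^{\,2}$ both act by $i$ and by $-i$ respectively.
\end{Thm}
\emph{Proof:}
For $\mathcal{A}^{(n)}$ the invariant is the identity matrix, so $\lambda-\mu=0$ in every summand.

For $\mathcal{D}^{(6)}$ we have $q=e^{i\pi/6}$ and $Z=|\chi_{(0,0)}+\chi_{(3,0)}+\chi_{(0,3)}|^2+3|\chi_{(1,1)}|^2$. The graph has four vertices of colour $0$ and one of each other colour, so $(d_0,d_1,d_2)=(3,0,0)$. The off-diagonal orbits are represented by $\mu=(0,0)$ with $\lambda=(3,0)$ or $(0,3)$. The first gives $\nu=(3,0)$ and $t=(q^4,q^{-1},q^{-3})$, so by (\ref{eqn:b})
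$$\chi(p^{-1}b)=-q^{-4}(q^{-1}+q^{-3})=q+q^{-1}=\sqrt3.$$
The second gives $\nu=(0,3)$, $t=(q^3,q,q^{-4})$ and the same value.

For $\E^{(8)}$ we have $q=e^{i\pi/8}$ and
$$Z=\sum_{j=0}^{2}\left(|\chi_{J^j(0,0)}+\chi_{J^j(2,2)}|^2+|\chi_{J^j(3,0)}+\chi_{J^j(0,3)}|^2\right).$$
No weight is fixed by $J$, and there are four diagonal and four off-diagonal orbits. The pair $\lambda=(0,3)$, $\mu=(3,0)$ gives $\nu=(3,0)$ and $t=(1,q^5,q^{-5})$, so $\chi(p^{-1}b)=-2\cos(5\pi/8)=\sqrt{2-\sqrt2}$. Its transpose gives $\nu=(0,3)$ and the same value. The pair $\lambda=(2,2)$, $\mu=(0,0)$ gives $\nu=(2,2)$ and $t=(q^4,1,q^{-4})=(i,1,-i)$, so $\chi(p)=\chi(\widetilde{p})=i$ by (\ref{eqn:p}). Its transpose gives $t=(-i,1,i)$.
\hfill $\Box$

\medskip
For $\mathcal{D}^{(6)}$, each of the last two summands has dimension one on $+^2-^2$ in each colour, because $V_{(3,0)}$ and $V_{(0,3)}$ occur once in $V_{+^2-^2}$. They account for the two dimensions which were attributed in \cite{EP} to modules of weight $(2,2)$.

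The other graphs are treated in the same way. For example, $\mathcal{A}^{(n)\ast}$ has the conjugation invariant, and the pair $\lambda=(l,l+m)$, $\mu=(l+m,l)$ has $\lambda-\mu=m\epsilon_2$ and $\lambda+\mu+2\rho=(2l+m+2)\rho$. So its uncoloured summands of non-zero weight are
$$L^{(m,0),(1,q^s,q^{-s})}\oplus L^{(0,m),(q^s,q^{-s},1)}, \qquad m\geq1, \quad m+2\leq s<n, \quad s\equiv m \textrm{ mod } 2.$$

For the remaining exceptional graphs write $[\lambda]=\chi_{\lambda}+\chi_{J\lambda}+\chi_{J^2\lambda}$. The invariants are
\begin{eqnarray*}
\E_1^{(12)},\,\E_2^{(12)}: & & \big|[0,0]+[4,4]\big|^2+2\big|[2,2]\big|^2, \\
\E_4^{(12)}: & & Z'+\big([3,0]\overline{[0,3]}+\textrm{c.c.}\big), \\
\E_5^{(12)}: & & Z'+\big|[3,0]\big|^2+\big|[0,3]\big|^2, \\
\E^{(24)}: & & \big|[0,0]+[4,4]+[6,6]+[10,10]\big|^2 \\
& & {}+\big|[6,0]+[0,6]+[7,4]+[4,7]\big|^2,
\end{eqnarray*}
where
$$Z'=\big|[0,0]\big|^2+\big|[2,2]\big|^2+\big|[4,4]\big|^2+2|\chi_{(3,3)}|^2+\big([1,1]\overline{\chi_{(3,3)}}+\textrm{c.c.}\big).$$
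Corollary \ref{Cor:colour} then gives the lowest weights in Table \ref{Table:weights}.

\begin{table}[hbt]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|} \hline
$\G$ & Non-zero lowest weights $(m,m')$ with $m\geq m'$ \\ \hline\hline
$\E^{(8)}$ & $(3,0),\ (2,2)^2$ \\ \hline
$\E_1^{(12)}$, $\E_2^{(12)}$ & $(3,0)^3,\ (4,1)^2,\ (4,4)^2,\ (9,0)$ \\ \hline
$\E_4^{(12)}$ & $(3,0)^4,\ (2,2)^2,\ (6,0),\ (9,0)$ \\ \hline
$\E_5^{(12)}$ & $(3,0)^2,\ (2,2)^2,\ (3,3)^4,\ (9,0)$ \\ \hline
$\E^{(24)}$ & $(3,0)^3,\ (2,2)^2,\ (4,1)^4,\ (3,3)^8,\ (6,0)^2,\ (5,2)^4,$ \\
& $(4,4)^8,\ (9,0)^3,\ (8,2)^2,\ (7,4)^2,\ (10,1)^4,\ (6,6)^4,$ \\
& $(9,6)^4,\ (15,0),\ (13,4)^2,\ (10,10)^2,\ (21,0)$ \\ \hline
\end{tabular}
\caption{Lowest weights of the irreducible coloured summands of $P^{\G}$. An exponent gives the number of summands, and $(m',m)$ occurs as often as $(m,m')$.} \label{Table:weights}
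\end{center}
\end{table}

\end{document}
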